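\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{etoolbox}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\AtBeginEnvironment{proof}{\setcounter{step}{0}}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont,label=(\roman*),leftmargin=*}
\allowdisplaybreaks[2]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\rE}{\mathrm{E}}
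\newcommand{\Ls}{\rL^2_{\bar\sigma}}
\newcommand{\LH}[2]{\rL_z^{#1}\rH_{\rH}^{#2}}
\newcommand{\LL}[2]{\rL_z^{#1}\rL_{\rH}^{#2}}
\newcommand{\HH}[2]{\rH_z^{#1}\rH_{\rH}^{#2}}
\newcommand{\nH}{\nabla_{\rH}}
\newcommand{\DH}{\Delta_{\rH}}
\DeclareMathOperator{\divH}{div_{\rH}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\let\DH\relax
\newcommand{\DH}{\Delta_{\rH}}

\title[The primitive equations with stochastic wind stress]{A short proof of global well-posedness for the primitive equations with stochastic wind stress}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, boundary noise, global pathwise well-posedness, anisotropic Sobolev spaces}

\begin{document}

\begin{abstract}
Z\"ochling~\cite{Z} proved that the three-dimensional primitive equations with a Neumann wind stress driven by finitely many Brownian motions are globally well-posed. We give a short, self-contained proof. All terms containing the noise are treated as one force of linear growth, and the argument reduces to one contraction and four energy inequalities. It also shows that the anisotropic maximal regularity, obtained in~\cite{Z} up to a stopping time, persists for all times.
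\end{abstract}
\maketitle

\section{Introduction}

The primitive equations describe the motion of the ocean on scales where the pressure is hydrostatic. Lions, Temam, and Wang~\cite{LTW} constructed global weak solutions. Global strong solutions for large data are due to Cao and Titi~\cite{CT}, Kobelkov~\cite{Ko}, and Kukavica and Ziane~\cite{KZ}. For noise acting in the interior of the fluid, see~\cite{GH,DGTZ}.

Here the noise acts on the surface, as a wind stress that is white in time. Binz, Hieber, Hussein, and Saal~\cite{BHHS} introduced this problem, using the formulation of boundary noise by Da Prato and Zabczyk~\cite{DPZ}, and solved it locally in time. Agresti and Luongo~\cite{AL} treated the two-dimensional Navier--Stokes analogue globally. Global well-posedness for the primitive equations, with finitely many smooth wind profiles, is the main theorem of Z\"ochling~\cite{Z}. We know of no other proof of it.

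The proof in~\cite{Z} uses the Da Prato--Debussche decomposition~\cite{DPD} $V=v+Z$, where $Z$ solves the linear problem. The derivative $\dz Z$ is too singular at the surface $z=0$ to be estimated directly. The central idea of~\cite{Z}, which we keep, is that $z\dz Z$ is well behaved and that Hardy's inequality controls the first factor in
\[
w(v)\dz Z=\frac{w(v)}{z}\,z\dz Z ,
\]
where $w(v)$ is the vertical velocity. The rest of that proof has four parts. The convolution $Z$ is estimated by moment bounds and Kolmogorov's theorem, and then regularized. Two local theories are derived from the critical-space method of~\cite{PW}. The barotropic and baroclinic estimates of~\cite{CT} are redone with each noise term treated separately. Finally, the two solutions are glued at a restart time, which has to be selected measurably.

Our argument rests on two observations. First, the sum $f_Z(v)$ of all convection terms containing $Z$ satisfies
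\begin{equation}\label{eq-intro}
\|f_Z(v)\|_{\LL{4/3}{2}}\le C(1+\|v\|_{\rH^1}).
\end{equation}
The basic energy estimate therefore already bounds the whole effect of the wind in $\rL^2_t\LL{4/3}{2}$. This weak norm is enough to close a direct $\rL^4$ estimate for $v$. No splitting into barotropic and baroclinic parts is needed, and no cancellation in the noise terms is used.

Second, the energy class with two additional horizontal derivatives serves for the entire proof. In this class, local existence is an elementary contraction, and the regularity asserted in~\cite{Z} follows from linear theory. The class is propagated globally, so nothing has to be glued. As a result, the stopping time in the theorem of~\cite{Z} can be taken equal to the final time, a point left open there.

Several other ingredients are borrowed, and we prove them in the form required. The Gaussian bound for the boundary kernel is adapted from~\cite{Z}. Integrating a stochastic convolution by parts is a known device, see~\cite{PV} and, for H\"older paths, \cite{GLT}. For the unforced equations, the direct $\rL^4$ estimate through the two-dimensional pressure appears in Li and Titi~\cite[Proposition~3.2]{LT}, see also~\cite{Ko,CLT}. That its dissipation controls the estimate for $\dz v$ we learned from Kashiwabara~\cite[Section~2.2]{Ka}. Apart from textbook inequalities, we use only the H\"older continuity of Brownian paths and maximal $\rL^2$ regularity for self-adjoint operators.

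Section~\ref{sec-setting} states the theorem, and Section~\ref{sec-noise} constructs $Z$ path by path. Sections~\ref{sec-local} and~\ref{sec-energy} are deterministic and contain the local theory and the a priori estimates. The proof is completed in Section~\ref{sec-proof}.

\section{Setting and main result}\label{sec-setting}

We use the setting of~\cite{Z}. Let $\Omega=\T^2\times(-h,0)$, with points $(x_\rH,z)$, and let $\nH$, $\divH$, $\DH$ act in $x_\rH$. Let $\beta_1,\dots,\beta_N$ be independent Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions, and let $g_j\colon\T^2\to\R^2$ be deterministic profiles. The horizontal velocity $V$, the vertical velocity $W$, and the pressure $P_s$ solve
\begin{equation}\label{eq-pe}
\left\{
\begin{aligned}
&\dt V-\Delta V+V\cdot\nH V+W\dz V+\nH P_s=0,\qquad \dz P_s=0,\qquad \divH V+\dz W=0,\\
&W|_{z=-h,0}=0,\qquad \dz V|_{z=-h}=0,\qquad \dz V|_{z=0}=\textstyle\sum_{j}g_j\dot\beta_j,\qquad V(0)=V_0 .
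\end{aligned}
\right.
\end{equation}

We write $(\cdot,\cdot)$ for the inner product of $\rL^2(\Omega)$ and $\|\cdot\|_p$ for the norm of $\rL^p(\Omega)$. In mixed spaces such as $\LH{p}{m}=\rL^p(-h,0,\rH^m(\T^2))$, the horizontal norm is taken first. The scale $\rH^s_z$ is defined by cosine expansion, so that $\rH_z^{-1}=(\rH_z^1)'$.

Let $\overline u$ be the vertical average of $u$, and let $P_\rH$ be the Helmholtz projection on $\T^2$, which fixes constants. The hydrostatic Helmholtz projection and the hydrostatic Stokes operator on $\Ls=P\rL^2(\Omega)^2$ are
\[
Pu=u-(I-P_\rH)\overline u,\qquad Au=-P\Delta u=-\Delta u,\qquad D(A)=\{u\in P\rH^2(\Omega)^2\mid \dz u|_{z=-h,0}=0\}.
\]
The operator $A$ is nonnegative and self-adjoint, with $D(A^{1/2})=P\rH^1(\Omega)^2$. It has an orthogonal basis of eigenfunctions $e(x_\rH)\cos(n\pi z/h)$, where $e$ is a trigonometric eigenfunction of $\DH$ and $\divH e=0$ if $n=0$. We call them \emph{modes}. They are orthogonal in every $P\HH{s}{m}$, and we keep the letter $A$ for the operator they define on such a space or on $D(A)'$. In particular, $A$ is nonnegative and self-adjoint on $\rX_0=P\HH{-1}{2}$. There its domain and the domain of its square root are
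\[
\rX_1=P(\HH{1}{2}\cap\HH{-1}{4})\quad\text{and}\quad
\rX_\gamma=P(\LH{2}{2}\cap\HH{-1}{3}).
\]

For $u=Pu$, we set
\[
w(u)=\int_z^0\divH u\dd z'\quad\text{and}\quad B(u,v)=u\cdot\nH v+w(u)\dz v .
\]
The field $(u,w(u))$ is divergence free and $w(u)$ vanishes on both walls. The projected convection $F=PB$ is understood in conservative form, that is,
\begin{equation}\label{eq-conservative}
\langle F(u,v),\varphi\rangle=-\big(v,\;u\cdot\nH\varphi+w(u)\dz\varphi\big)\quad\text{for every mode }\varphi .
\end{equation}

The wind stress is carried by the stochastic convolution
\begin{equation}\label{eq-convolution}
Z(t)=\sum_{j=1}^N\int_0^t\Phi_j(t-r)\dd\beta_j(r),\qquad \Phi_j(t)=P\big(K_te^{t\DH}g_j\big),
\end{equation}
where $K_t(z)=\frac1h+\frac2h\sum_{n\ge1}e^{-(n\pi/h)^2t}\cos(n\pi z/h)$. It satisfies the boundary condition in the weak sense
\begin{equation}\label{eq-weak-Z}
(Z(t),\varphi)+\int_0^t(Z(r),A\varphi)\dd r=\sum_{j=1}^N\beta_j(t)\int_{\T^2}g_j\cdot\varphi(\cdot,0)\dd x_\rH,\qquad\varphi\in D(A).
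\end{equation}
As in~\cite{Z}, a \emph{pathwise solution} of \eqref{eq-pe} is an adapted process $V=v+Z$, with $W=w(V)$, whose remainder $v=Pv$ almost surely solves
\begin{equation}\label{eq-remainder}
\dt v+Av=-F(v+Z,v+Z)\ \text{ in }D(A)',\qquad v(0)=V_0 .
\end{equation}
Since the modes span a dense subspace of $D(A)$, such equations can be checked mode by mode. We call $v$ \emph{strong at positive times} on $[0,T]$ if
\begin{equation}\label{eq-strong}
v\in\rH^1(\delta,T,\Ls)\cap\rL^2(\delta,T,D(A))\cap\rC([\delta,T],P\rH^1(\Omega)^2)\quad\text{for every }0<\delta<T .
\end{equation}

\begin{thm}\label{thm-main}
Let $T>0$, let $V_0\in\rX_\gamma$ be deterministic, and let $g_1,\dots,g_N\in\rH^3(\T^2)^2$. Then \eqref{eq-pe} has an adapted pathwise solution $V=v+Z$ on $[0,T]$ such that, almost surely,
\begin{enumerate}
\item $v\in\rH^1(0,T,\rX_0)\cap\rL^2(0,T,\rX_1)\cap\rC([0,T],\rX_\gamma)$,
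\item $v$ is strong at positive times,
\item $v\in\rC([0,T],\Ls)\cap\rL^2(0,T,P\rH^1(\Omega)^2)$.
\end{enumerate}
It is pathwise unique among solutions whose remainders lie in $\rC([0,T],\Ls)$ and are strong at positive times. The solutions for different $T$ are restrictions of a single global solution.
\end{thm}

This contains~\cite[Theorem~2.1]{Z}. There $V_0$ lies in $P\LH{2}{3}\subset\rX_\gamma$, the profiles are smooth, and (i) is asserted on $[0,\tau]$ for some stopping time $0<\tau\le T$. Here we may take $\tau=T$. The uniqueness class of~\cite{Z} is contained in ours because $\rX_\gamma\hookrightarrow\Ls$.

\section{The stochastic convolution and its regularity}\label{sec-noise}

The only information on $Z$ needed later is its continuity in the separable Banach space
\[
\rY=\{Z\in P\LH{4}{3}\mid z\dz Z\in\LH{4}{3}\},\qquad \|Z\|_\rY=\|Z\|_{\LH{4}{3}}+\|z\dz Z\|_{\LH{4}{3}} .
\]

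\begin{prop}\label{prop-noise}
The convolution \eqref{eq-convolution} has an adapted version with paths in $\rC([0,\infty),\rY)$. It satisfies $Z(0)=0$ and \eqref{eq-weak-Z}.
\end{prop}

\begin{proof}
Fix $T>0$. We bound the kernel and then move the time derivative from the Brownian path onto it.

\begin{step}[The kernel]
Poisson summation gives $K_t(z)=(\pi t)^{-1/2}\sum_{k\in\mathbb Z}e^{-(z-2kh)^2/(4t)}$. The sum over $k\ne0$ is bounded on $(0,T]\times[-h,0]$ together with all its derivatives, since there $|z-2kh|\ge|k|h$. The term $k=0$ has the form $t^{-1/2}\psi(z/\sqrt t)$ with a Schwartz function $\psi$. The operators $t\dt$ and $z\dz$ preserve this form, and any function of this form has $\rL^4_z$ norm at most $Ct^{-3/8}$. Moreover, $e^{t\DH}g_j$ and $t\dt e^{t\DH}g_j$ are bounded in $\rH^3(\T^2)$, and $P$ only subtracts a term independent of $z$. Hence $\Phi_j\in\rC^1((0,T],\rY)$ and
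\[
\|\Phi_j'(t)\|_\rY\le Ct^{-11/8},\qquad 0<t\le T .
\]
\end{step}

\begin{step}[Integration by parts]
Extend $\beta_j$ by zero to negative times. Outside a null set, on which we put $Z=0$, every $\beta_j$ is locally H\"older continuous with exponent $2/5$. For $0\le t\le T$, define
\begin{equation}\label{eq-pathwise}
Z(t)=\sum_{j=1}^N\Big(\Phi_j(T)\beta_j(t)+\int_0^T\Phi_j'(r)\big(\beta_j(t-r)-\beta_j(t)\big)\dd r\Big).
\end{equation}
Uniformly in $t$, the integrand is bounded in $\rY$ by a multiple of $r^{2/5-11/8}=r^{-39/40}$. By dominated convergence, $Z\in\rC([0,T],\rY)$. Clearly $Z$ is adapted and $Z(0)=0$.

Let $\varphi$ be a mode with eigenvalue $\lambda$, and put $b_j=\int_{\T^2}g_j\cdot\varphi(\cdot,0)\dd x_\rH$. The cosine series of $K_t$ gives $(\Phi_j(t),\varphi)=b_je^{-\lambda t}$. Therefore
\[
(Z(t),\varphi)=\sum_{j}b_j\Big(\beta_j(t)-\lambda\int_0^te^{-\lambda(t-r)}\beta_j(r)\dd r\Big)=\sum_jb_j\int_0^te^{-\lambda(t-r)}\dd\beta_j(r).
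\]
Thus \eqref{eq-pathwise} is a version of \eqref{eq-convolution} and does not depend on $T$. The last display is the Ornstein--Uhlenbeck process solving \eqref{eq-weak-Z} for this mode. The identity extends to all $\varphi\in D(A)$ by density.\qedhere
\end{step}
\end{proof}

\section{Local existence and comparison}\label{sec-local}

In this section and the next, $Z$ and $\widetilde Z$ are arbitrary elements of $\rC([0,T],\rY)$ of norm at most $M$. Constants may depend on $h$, $T$, and $M$. For $m\in\{0,2\}$, we define
\[
\rE_m=P(\HH{1}{m}\cap\LH{2}{m+1}),\qquad\|u\|_{\rE_m}=\|(1-\DH)^{m/2}u\|_{\rH^1},
\]
so that $\rE_0=P\rH^1(\Omega)^2$. We collect the terms containing the noise in
\[
f_Z(v)=-B(v,Z)-B(Z,v)-B(Z,Z).
\]

We use three standard inequalities. Let $E$ denote a Sobolev or Lebesgue space on $\T^2$. For $m\in\{0,2\}$ and $r\in\{2,4\}$,
\begin{gather}
\|\phi\psi\|_{\rH^m(\T^2)}\le C\|\phi\|_{\rH^m(\T^2)}\|\psi\|_{\rH^2(\T^2)},\label{eq-algebra}\\
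\|w(u)\|_{\rL_z^\infty E}+\|w(u)/z\|_{\rL_z^rE}\le C\|\divH u\|_{\rL_z^rE},\label{eq-hardy}\\
\|u\|_{\rL^\infty_zE}\le C\|u\|_{\rL^2_zE}^{1/2}\|u\|_{\rH^1_zE}^{1/2}\quad\text{and hence}\quad
\|u\|_{\rL^4_zE}\le C\|u\|_{\rL^2_zE}^{3/4}\|u\|_{\rH^1_zE}^{1/4}.\label{eq-agmon}
\end{gather}
Here \eqref{eq-hardy} combines the inequalities of H\"older and Hardy. By \eqref{eq-agmon} and Young's inequality, for every $\varepsilon>0$,
\begin{equation}\label{eq-absorb}
|(G,u)|\le C\|G\|_{\LL{4/3}{2}}\|u\|_2^{3/4}\|u\|_{\rH^1}^{1/4}
\le\varepsilon\|G\|_{\LL{4/3}{2}}^2+\varepsilon\|\nabla u\|_2^2+C_\varepsilon\|u\|_2^2 .
\end{equation}

\begin{lem}[Products]\label{lem-products}
For $u,v\in\rE_0+\rY$, the pointwise product $B(u,v)$ is integrable, and $\langle F(u,v),\varphi\rangle=(B(u,v),\varphi)$ for every mode $\varphi$. For $m\in\{0,2\}$, whenever the right-hand sides are finite,
\begin{align}
\|B(u,v)\|_{\LH{2}{m}}&\le C\|u\|_{\rE_m}\|v\|_{\rE_2},\label{eq-B}\\
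\|B(v,v)\|_2&\le C\|v\|_{\LH{2}{2}}\|v\|_{\rE_2},\label{eq-B-two}\\
\|f_Z(v)\|_{\LH{4/3}{m}}&\le C(1+\|v\|_{\rE_m}),\label{eq-f}\\
\|f_Z(v)-f_{\widetilde Z}(u)\|_{\LH{4/3}{m}}&\le C\|v-u\|_{\rE_m}+C(1+\|v\|_{\rE_m})\|Z-\widetilde Z\|_\rY,\label{eq-f-diff}\\
\|f_Z(v)\|_2&\le C(1+\|v\|_{\rH^1}+\|v\|_{\LH{4}{1}}).\label{eq-f-two}
\end{align}
\end{lem}

\begin{proof}
For $u,v\in\rE_0+\rY$, the functions $u$, $v$, $\nH v$, $w(u)/z$, and $z\dz v$ are square integrable, so $B(u,v)\in\rL^1$. Let $\chi_\varepsilon(z)$ be a cutoff which vanishes near $z=0$, equals one for $z<-\varepsilon$, and satisfies $|\chi_\varepsilon'|\le C/\varepsilon$. Integrating $(B(u,v),\chi_\varepsilon\varphi)$ by parts produces no boundary term. The term containing $\chi_\varepsilon'$ is at most $C\int_{\{z>-\varepsilon\}}|w(u)/z|\,|v|$, which tends to zero. In the limit we obtain \eqref{eq-conservative}.

By \eqref{eq-algebra}--\eqref{eq-agmon}, the two estimates \eqref{eq-B} and \eqref{eq-B-two} follow from
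\begin{align*}
\|B(u,v)\|_{\LH{2}{m}}&\le C\big(\|u\|_{\LH{\infty}{m}}+\|w(u)\|_{\LH{\infty}{m}}\big)\|\nabla v\|_{\LH{2}{2}},\\
\|B(v,v)\|_2&\le C\|v\|_{\LH{\infty}{2}}\|\nH v\|_2+C\|w(v)\|_{\LL{\infty}{2}}\|\dz v\|_{\LH{2}{2}} .
\end{align*}
For the noise, we write
\[
B(v,Z)+B(Z,v)=v\cdot\nH Z+\frac{w(v)}{z}\,z\dz Z+Z\cdot\nH v+w(Z)\dz v .
\]
In each of the first three products, the factor containing $Z$ is bounded in $\LH{4}{2}$ by $C\|Z\|_\rY$. By \eqref{eq-hardy}, the other factor is bounded in $\LH{r}{m}$ by $C\|v\|_{\LH{r}{m+1}}$. In the last product, $w(Z)$ is bounded in $\LH{\infty}{2}$. For $(q,r)=(4/3,2)$ and $(q,r)=(2,4)$, H\"older's inequality in $z$ thus gives
\[
\|B(v,Z)+B(Z,v)\|_{\LH{q}{m}}\le C\|Z\|_\rY\big(\|v\|_{\LH{r}{m+1}}+\|\dz v\|_{\LH{2}{m}}\big).
\]
The bound for the first two products, with $r=4$ and $m=2$, also gives $\|B(\widetilde Z,Z)\|_{\LH{2}{2}}\le C\|\widetilde Z\|_\rY\|Z\|_\rY$. The first choice of $(q,r)$ now yields \eqref{eq-f} and, by bilinearity, \eqref{eq-f-diff}. The second yields \eqref{eq-f-two}.
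\end{proof}

For remainders with values in $\rE_0$, equation \eqref{eq-remainder} therefore reads
\begin{equation}\label{eq-v}
\dt v+Av=P\big(f_Z(v)-B(v,v)\big).
\end{equation}
We recall a consequence of the spectral theorem.
\begin{enumerate}[label=(MR)]
\item Let $L\ge0$ be self-adjoint on a Hilbert space $X$, let $G\in\rL^2(0,S,X)$, and let $u_0\in D(L^{1/2})$. Then the solution of $\dt u+Lu=G$, $u(0)=u_0$, lies in $\rH^1(0,S,X)\cap\rL^2(0,S,D(L))\cap\rC([0,S],D(L^{1/2}))$. If only $u_0\in X$, the same holds on $[\delta,S]$ for every $\delta>0$.
\end{enumerate}

\begin{lem}[The linear problem]\label{lem-linear}
Let $S\le T$, $u_0\in\Ls$, and $G=G_1+G_2$ with $G_1\in\rL^1(0,S,\rL^2)$ and $G_2\in\rL^2(0,S,\LL{4/3}{2})$. Then $\dt u+Au=PG$, $u(0)=u_0$, has a unique solution in $\rC([0,S],\Ls)\cap\rL^2(0,S,\rE_0)$. It satisfies $\frac12\ddt\|u\|_2^2+\|\nabla u\|_2^2=(G,u)$ and, with $C$ independent of $S$,
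\[
\|u\|_{\rC_t\rL^2}+\|u\|_{\rL^2_t\rH^1}\le C\big(\|u_0\|_2+\|G_1\|_{\rL^1_t\rL^2}+S^{3/8}\|G_2\|_{\rL^2_t\LL{4/3}{2}}\big).
\]
\end{lem}

\begin{proof}
Uniqueness holds mode by mode. If $u_0\in D(A)$ and $G_1,G_2\in\rL^2_t\rL^2$, existence and the energy identity follow from (MR). Let $Q$ be the left-hand side of the estimate. The identity, the first inequality in \eqref{eq-absorb}, and H\"older's inequality in time give
\[
Q^2\le C\|u_0\|_2^2+C\big(\|G_1\|_{\rL^1_t\rL^2}+S^{3/8}\|G_2\|_{\rL^2_t\LL{4/3}{2}}\big)Q .
\]
This proves the estimate. The general case, including the integrated energy identity, follows by density.
\end{proof}

We call a solution of \eqref{eq-v} \emph{regular} on $[0,S]$ if
\[
v\in\rC([0,S],P\LH{2}{2})\cap\rL^2(0,S,\rE_2).
\]

\begin{prop}[Local existence]\label{prop-local}
\leavevmode
\begin{enumerate}
\item Every $v_0\in P\LH{2}{2}$ is the initial value of a regular solution on some interval $[0,S]$ with $S>0$. The same holds for any initial time in $[0,T)$.
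\item Regular solutions are strong at positive times.
\item If $v$ is regular on $[0,S]$ for all $S<t_+\le T$ and $v\in\rL^2(0,t_+,\rE_2)$, then $v$ extends to a regular solution on $[0,t_+]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\|\cdot\|$ be the norm of $\rL^2(0,S,\rE_2)$. For $v$ in this space, \eqref{eq-B} and \eqref{eq-f} give
\[
B(v,v)\in\rL^1(0,S,\LH{2}{2})\quad\text{and}\quad f_Z(v)\in\rL^2(0,S,\LH{4/3}{2}).
\]
Let $\Gamma v$ solve the linear problem with initial value $v_0$ and force $f_Z(v)-B(v,v)$. Since $1-\DH$ commutes with $A$ and $P$, Lemma~\ref{lem-linear} applies to $(1-\DH)\Gamma v$. It shows that $\Gamma v\in\rC([0,S],P\LH{2}{2})\cap\rL^2(0,S,\rE_2)$. With $S=t_+$ and $v=\Gamma v$, this proves (iii).

The same lemma and \eqref{eq-B}, \eqref{eq-f}, \eqref{eq-f-diff} give a constant $C_0$, independent of $S$, such that
\begin{align*}
\|\Gamma v\|&\le\|e^{-tA}v_0\|+C_0\|v\|^2+C_0S^{3/8}(1+\|v\|),\\
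\|\Gamma v-\Gamma u\|&\le C_0\big(\|u\|+\|v\|+S^{3/8}\big)\|v-u\| .
\end{align*}
As $S\to0$, we have $\|e^{-tA}v_0\|\to0$. For small $S$, the map $\Gamma$ is therefore a contraction of the closed ball of radius $1/(4C_0)$ into itself. This proves (i).

For a regular solution, \eqref{eq-B-two} and \eqref{eq-f-two} put the right-hand side of \eqref{eq-v} in $\rL^2(0,S,\Ls)$. So (ii) follows from (MR).
\end{proof}

One estimate will give both uniqueness and adaptedness.

\begin{lem}[Comparison]\label{lem-comparison}
Let $v$ be a regular solution on $[0,S]$ for the path $Z$. Let $\widetilde v\in\rC([0,S],\Ls)$ be a solution for the path $\widetilde Z$ which is strong at positive times, with $\widetilde v(0)=v(0)$. Then
\[
\sup_{[0,S]}\|v-\widetilde v\|_2\le C_v\sup_{[0,S]}\|Z-\widetilde Z\|_\rY,
\]
where $C_v$ depends only on $h$, $T$, $M$, and $\|v\|_{\rL^2(0,S,\rE_2)}$.
\end{lem}

\begin{proof}
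Put $u=v-\widetilde v$ and $\eta=\sup_{[0,S]}\|Z-\widetilde Z\|_\rY$. Both solutions are strong at positive times, so we may test the equation for $u$ with $u$. Since $(B(\widetilde v,u),u)=0$, we obtain
\[
\frac12\ddt\|u\|_2^2+\|\nabla u\|_2^2=\big(f_Z(v)-f_{\widetilde Z}(\widetilde v),u\big)-(B(u,v),u).
\]
We estimate the first term by \eqref{eq-absorb} and \eqref{eq-f-diff} with $m=0$. By \eqref{eq-B}, the second is at most $C\|v\|_{\rE_2}\|u\|_{\rH^1}\|u\|_2$. After absorbing the gradient,
\[
\ddt\|u\|_2^2\le C(1+\|v\|_{\rE_2}^2)(\|u\|_2^2+\eta^2).
\]
Apply Gronwall's inequality on $[\delta,S]$ and let $\delta\to0$, using $\|u(\delta)\|_2\to0$.
\end{proof}

\section{Global a priori estimates}\label{sec-energy}

\begin{prop}\label{prop-apriori}
Let $0<t_+\le T$, and let $v$ be a regular solution on $[0,S]$ for every $S<t_+$. Then $v\in\rL^2(0,t_+,\rE_2)$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,t_+)$. It suffices to work on $I=(\delta,t_+)$. By Proposition~\ref{prop-local}, the solution is in the strong class on $[\delta,S]$ for every $S<t_+$. For almost every time, $v\in D(A)\cap\rE_2$, and in particular $v$ and $w(v)$ are bounded. We test \eqref{eq-v} successively with $v$, $|v|^2v$, $-\dz^2v$, and $\DH^2v$. Constants may depend on the bounds obtained in earlier steps. We write
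\[
f=f_Z(v),\qquad a=1+\|v\|_{\rH^1},\qquad\zeta=\dz v,
\]
and recall from \eqref{eq-f} that $\|f\|_{\LL{4/3}{2}}\le Ca$.

\begin{step}[The basic energy estimate]
Since $(B(v,v),v)=0$, inequality \eqref{eq-absorb} with small $\varepsilon$ gives
\[
\ddt\|v\|_2^2+\|\nabla v\|_2^2\le C(1+\|v\|_2^2).
\]
Gronwall's inequality yields $a\in\rL^2(I)$.
\end{step}

\begin{step}[The $\rL^4$ estimate]
Put $y=\|v\|_4$ and $D_4=\||v|\nabla v\|_2$. By the definition of $P$, equation \eqref{eq-v} is
\[
\dt v-\Delta v+B(v,v)=f-p,\qquad p=(I-P_\rH)\big(\overline f-\overline{B(v,v)}\big),
\]
where the pressure gradient $p$ does not depend on $z$. We test with $|v|^2v$. The chain rule is justified by mollification in time, because $v\in\rH^1_t\rL^2\cap\rC_t\rL^6$ on each $[\delta,S]$. The convection term vanishes and $-(\Delta v,|v|^2v)\ge D_4^2$, so
\[
\frac14\ddt y^4+D_4^2\le\int_\Omega|p|\,|v|^3+\int_\Omega|f|\,|v|^3 .
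\]

Integration by parts in $z$ gives $\overline{B(v,v)}=\overline{v\cdot\nH v+v\divH v}$. Hence $\|p\|_{\rL^2(\T^2)}\le C(a+D_4)$. The Gagliardo--Nirenberg inequality $\|v\|_{\rL^6(\T^2)}^3\le C\|v\|_{\rL^4(\T^2)}^2\|v\|_{\rH^1(\T^2)}$ and the Cauchy--Schwarz inequality then give
\[
\int_\Omega|p|\,|v|^3\le\|p\|_{\rL^2(\T^2)}\int_{-h}^0\|v\|_{\rL^6(\T^2)}^3\dd z\le C(a+D_4)\,y^2a .
\]

For the force, note that every $\phi\in\rH^1(\Omega)$ satisfies
\[
\|\phi\|_{\LL{\infty}{4}}^4\le h^{-1}\|\phi\|_4^4+4\|\phi\|_6^3\|\dz\phi\|_2\le C\|\phi\|_{\rH^1}^4 .
\]
With $\phi=|v|^2$, H\"older's inequality gives
\[
\int_\Omega|f|\,|v|^3\le\|f\|_{\LL{4/3}{2}}\|v\|_4\,\||v|^2\|_{\LL{\infty}{4}}\le Ca\,y\,(y^2+D_4).
\]
By Young's inequality and $a\ge1$,
\[
\ddt y^4+D_4^2\le Ca^2(1+y^4).
\]
Step~1 and Gronwall's inequality show that $y\in\rL^\infty(I)$ and $D_4\in\rL^2(I)$.
\end{step}

\begin{step}[The vertical derivative]
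The field $\dz^2v$ has vertical average zero, so testing with $-\dz^2v$ removes the pressure and gives
\[
\frac12\ddt\|\zeta\|_2^2+\|\nabla\zeta\|_2^2=(B(v,v),\dz\zeta)-(f,\dz\zeta).
\]
We have $\dz B(v,v)=B(v,\zeta)+\zeta\cdot\nH v-\zeta\divH v$, and each term is in $\rL^2$ because $v\in D(A)\cap\rE_2$. Moreover, $\zeta$ vanishes on the walls and $(B(v,\zeta),\zeta)=0$. Integrating by parts first vertically and then horizontally, we find
\[
|(B(v,v),\dz\zeta)|=|(\zeta\cdot\nH v-\zeta\divH v,\zeta)|\le C\int_\Omega|v|\,|\zeta|\,|\nH\zeta|\le CD_4\|\nabla\zeta\|_2 .
\]
By \eqref{eq-f-two} and \eqref{eq-agmon}, $\|f\|_2\le Ca+Ca^{3/4}\|\nabla\zeta\|_2^{1/4}\le Ca+\frac14\|\nabla\zeta\|_2$. Therefore
\[
\ddt\|\zeta\|_2^2+\|\nabla\zeta\|_2^2\le C(D_4^2+a^2).
\]
The right-hand side is integrable on $I$. Thus $\|\zeta\|_2\in\rL^\infty(I)$ and $b:=a+\|\nabla\zeta\|_2\in\rL^2(I)$.
\end{step}

\begin{step}[Two horizontal derivatives]
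Put $u=\DH v$. As in the proof of Proposition~\ref{prop-local}, Lemma~\ref{lem-linear} applies to $u$. We have
\[
\DH B(v,v)=B(v,u)+B(u,v)+2\sum_{i=1}^2B(\partial_iv,\partial_iv),
\]
where $\partial_i=\partial_{x_i}$, and $(B(v,u),u)=0$. So the energy identity reads
\[
\frac12\ddt\|u\|_2^2+\|\nabla u\|_2^2=(\DH f,u)-(B(u,v),u)-2\sum_{i=1}^2(B(\partial_iv,\partial_iv),u).
\]
Let $J=\|\nH^2v\|_{\LL{2}{4}}$, and note that $\nH^2v$ has horizontal mean zero. Ladyzhenskaya's inequality on $\T^2$, Step~3, and \eqref{eq-agmon} give
\[
J^2\le C\|u\|_2\|\nabla u\|_2,\qquad\|\zeta\|_{\LL{2}{4}}^2\le C\|\zeta\|_2\|\zeta\|_{\rH^1}\le Cb,\qquad\|\nH v\|_{\LL{\infty}{2}}\le Cb .
\]
By H\"older's inequality and \eqref{eq-hardy}, the convection terms satisfy
\begin{align*}
|(u\cdot\nH v,u)|+|(\partial_iv\cdot\nH\partial_iv,u)|&\le C\|\nH v\|_{\LL{\infty}{2}}J^2\le CbJ^2,\\
|(w(\partial_iv)\partial_i\zeta,u)|&\le\|w(\partial_iv)\|_{\LL{\infty}{4}}\|\partial_i\zeta\|_2\|u\|_{\LL{2}{4}}\le CbJ^2,\\
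|(w(u)\zeta,u)|&\le\|w(u)\|_{\LL{\infty}{2}}\|\zeta\|_{\LL{2}{4}}\|u\|_{\LL{2}{4}}\le Cb^{1/2}J\|\nabla u\|_2 .
\end{align*}
By Young's inequality, their total contribution is at most $\frac14\|\nabla u\|_2^2+Cb^2\|u\|_2^2$.

For the force, we use \eqref{eq-f} with $m=2$ and $\|v\|_{\rE_2}=\|v-u\|_{\rH^1}\le a+\|u\|_{\rH^1}$. Then \eqref{eq-absorb} gives $|(\DH f,u)|\le\frac14\|\nabla u\|_2^2+C(a^2+\|u\|_2^2)$. Since $b\ge a\ge1$, we arrive at
\[
\ddt\|u\|_2^2+\|\nabla u\|_2^2\le Cb^2(1+\|u\|_2^2).
\]
Gronwall's inequality gives $u\in\rL^2(I,\rH^1)$, and hence $v\in\rL^2(I,\rE_2)$.\qedhere
\end{step}
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The first two steps hold for every $Z\in\rC([0,T],\rY)$. In the last two, $Z$ is the process from Proposition~\ref{prop-noise}.

\begin{step}[Global existence]
Since $V_0\in\rX_\gamma\subset P\LH{2}{2}$, Proposition~\ref{prop-local} provides a local regular solution. Let $t_+$ be the supremum of all $S\le T$ for which a regular solution exists on $[0,S]$. By Lemma~\ref{lem-comparison}, these solutions are restrictions of one function $v$. By Proposition~\ref{prop-apriori} and Proposition~\ref{prop-local}(iii), it is regular on $[0,t_+]$. If $t_+<T$, Proposition~\ref{prop-local}(i) would continue it beyond $t_+$. Hence $v$ is regular on $[0,T]$. This gives assertion (iii) of the theorem, and Proposition~\ref{prop-local}(ii) gives assertion (ii).
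\end{step}

\begin{step}[Anisotropic maximal regularity]
The field $V=v+Z$ lies in $\rC([0,T],\LH{2}{2})\cap\rL^2(0,T,\LH{2}{3})$. For a finite linear combination $\varphi$ of modes, horizontal integration by parts in \eqref{eq-conservative} gives
\[
\langle F(V,V),\varphi\rangle=(V\cdot\nH V+V\divH V,\varphi)-(w(V)V,\dz\varphi).
\]
By \eqref{eq-algebra} and \eqref{eq-hardy},
\[
\|V\cdot\nH V+V\divH V\|_{\LH{1}{2}}+\|w(V)V\|_{\LH{2}{2}}\le C\|V\|_{\LH{2}{2}}\|V\|_{\LH{2}{3}} .
\]
Since $\HH{1}{-2}\hookrightarrow\LH{\infty}{-2}$, the right-hand side also bounds $\|F(V,V)\|_{\rX_0}$. Hence $F(V,V)\in\rL^2(0,T,\rX_0)$. By (MR) in $\rX_0$, the linear problem with force $-F(V,V)$ and initial value $V_0\in\rX_\gamma$ has a solution in the class (i). It coincides with $v$ mode by mode, which proves (i).
\end{step}

\begin{step}[Adaptedness]
Fix $t\in(0,T]$. By Step~1 and Lemma~\ref{lem-comparison}, the assignment $Z|_{[0,t]}\mapsto v(t)$ is a well-defined continuous map from $\rC([0,t],\rY)$ to $\Ls$. The process $Z$ is continuous and adapted, and $\rY$ is separable. So $Z|_{[0,t]}$ is an $\mathcal F_t$-measurable random variable in $\rC([0,t],\rY)$, and $v(t)$ is $\mathcal F_t$-measurable. Together with \eqref{eq-weak-Z}, this shows that $V=v+Z$ is an adapted pathwise solution.
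\end{step}

\begin{step}[Uniqueness]
Let $\widetilde v+Z$ be another solution with the same initial datum and Brownian motions, whose remainder lies in $\rC([0,T],\Ls)$ and is strong at positive times. Lemma~\ref{lem-comparison} with $\widetilde Z=Z$ gives $\widetilde v=v$ on $[0,T]$, almost surely. Since $Z$ does not depend on $T$, the same lemma shows that the solutions for different final times agree on their common interval.\qedhere
\end{step}
\end{proof}

\begin{rem}
Of the paths $\beta_j$, the argument uses only that they start at zero and are H\"older continuous with an exponent greater than $3/8$. With $Z$ defined by \eqref{eq-pathwise}, the theorem therefore holds for any adapted processes with such paths. This includes fractional Brownian motions with Hurst index greater than $3/8$.
\end{rem}

\end{document}
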